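# Short proofs of Sun's theorems on localized monotone equations in ℓ^p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Sun proved that a strictly monotone map on $\ell^{p_0}$, $2\le p_0\le\infty$, whose gradient lies in a suitable Banach algebra of matrices is invertible on every $\ell^p$, and that the Van-Cittert iteration inverts it exponentially fast. We derive both theorems directly from one observation: the hypotheses on the gradient are convex, so they pass to the secant matrices. The proofs work for all $1\le p_0\le\infty$, which answers a question left open by Sun.

## 1. Statements

Let $\ell^p=\ell^p(\mathcal N)$ be the real sequence space on a countable set $\mathcal N$. We write $\|\cdot\|_p$ for both its norm and the corresponding operator norm. As in [S], $\mathcal A$ is a Banach algebra of matrices that is a Banach subalgebra of every $\mathcal B(\ell^p)$, so that
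$$\kappa_p:=\sup_{\|A\|_{\mathcal A}\le1}\|A\|_p<\infty\qquad(1\le p\le\infty).$$
Sun uses three further conditions on $\mathcal A$.

**(N) Norm control.** There is a continuous $h:[0,\infty)^2\to[0,\infty)$ such that, whenever $A\in\mathcal A$ is invertible on $\ell^2$, we have $A^{-1}\in\mathcal A$ and $\|A^{-1}\|_{\mathcal A}\le h(\|A\|_{\mathcal A},\|A^{-1}\|_2)$.

**(D) Differential norm.** $I\in\mathcal A$, and there are $C_0>0$ and $\theta\in[0,1)$ such that, for all $A,B\in\mathcal A$,
$$\|AB\|_{\mathcal A}\le C_0\left(\|A\|_{\mathcal A}\|B\|_{\mathcal A}^{\theta}\|B\|_2^{1-\theta}+\|B\|_{\mathcal A}\|A\|_{\mathcal A}^{\theta}\|A\|_2^{1-\theta}\right).$$

**(T) Tail condition.** There are finite sets increasing to $\mathcal N$ whose coordinate projections $P_k$ satisfy
$$\varepsilon_k:=\sup_{\|A\|_{\mathcal A}\le1}\|P_kA(I-P_{k+1})\|_\infty\to0.$$

**Standing hypotheses.** Let $1\le p_0\le\infty$, and let $f:\ell^{p_0}\to\ell^{p_0}$ be continuous with $f(0)=0$. Its gradient, defined by $\nabla f(x)c=\lim_{t\to0}(f(x+tc)-f(x))/t$, is a bounded continuous map $\ell^{p_0}\to\mathcal A$. For some $m>0$,
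$$c^T\nabla f(x)c\ge m\|c\|_2^2\qquad(c\in\ell^2,\ x\in\ell^{p_0}).$$
Put $M=\sup_x\|\nabla f(x)\|_{\mathcal A}$ and $L=\sup_x\|\nabla f(x)\|_2$. Note that $m\le L<\infty$.

**Theorem 1 (invertibility).** *Assume (N).*

*(i) For $1\le p\le p_0$, the map $f$ restricts to a $C^1$ diffeomorphism of $\ell^p$. The gradient of $g=f^{-1}$ is bounded and continuous in $\mathcal A$.*

*(ii) For $p_0<p<\infty$, the map $f$ extends to a bijection of $\ell^p$. If (T) holds, the same is true for $p=\infty$.*

*In every case the resulting bijection $F$ of $\ell^p$ satisfies*
$$\|F(x)-F(x')\|_p\le\kappa_pM\|x-x'\|_p,\qquad \|F^{-1}(y)-F^{-1}(y')\|_p\le\kappa_pM'\|y-y'\|_p,\tag{1}$$
*where $M'=\sup_{y\in\ell^{p_0}}\|\nabla g(y)\|_{\mathcal A}$.*

**Theorem 2 (Van-Cittert iteration).** *Assume (D). Let $1\le p\le p_0$ and $0<\alpha<2m/L^2$, and put*
$$q=\sqrt{1-2\alpha m+\alpha^2L^2}<1.$$
*For each $y\in\ell^p$, the equation $f(x)=y$ has a unique solution $x^*\in\ell^p$. For every $r>q$ and $x_0\in\ell^p$, the iterates $x_{n+1}=x_n-\alpha(f(x_n)-y)$ satisfy*
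$$\|x_n-x^*\|_p\le Cr^n\|x_0-x^*\|_p\qquad(n\ge0),$$
*where $C$ depends only on $\mathcal A,p,\alpha,r$ and the bounds $m,L,M$.*

## 2. Previous results and what is new

The Hilbert space case is classical and is due to Zarantonello [Z] and Minty [Mi].

Sun [S, Theorem 4.1] proved Theorem 1 for $p_0\ge2$, assuming (T) throughout, and stated that he did not know whether it holds for $1\le p_0<2$. His proof takes up Sections 2–4 of [S]. It restricts $f$ to $\ell^2$, inverts it there by the Hilbert space theorem, and proves a nonlinear Wiener lemma. It then extends both maps to $\ell^p$, identifies the extension with $f$ by density or weak-star continuity, and recovers the gradient of the inverse.

Sun [S, Theorem 6.1] proved Theorem 2 for $p_0\ge2$ and $\alpha<m/(L+L^2)$, assuming also (T) and that $\mathcal A$ is closed under transposition. That proof first derives (N) from (D) and applies the invertibility theorem. It then rewrites the iteration implicitly and bounds products of matrices $A_n^{-1}B_n$ by a recursion on the binary digits of $n$.

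The closest later work I know is by Sun and Tang [ST, §3]. They prove a fixed point theorem for maps that have derivative in a differential subalgebra and contract a dense Hilbert subspace; their model spaces are $\ell^p$ with $p\ge2$. They obtain a step-size range of Hilbert space type, and they invert an averaged derivative to get an error bound. Their argument needs (D), so it does not give Theorem 1, and it retains the recursive product estimate.

The contributions of this note are as follows.

1. **A direct proof of invertibility.** Theorem 1(i) is proved in $\ell^p$ itself, by the same argument for every $p$, including $p=\infty$. It needs no nonlinear Hilbert space theory, no extension theorem and no approximation.
2. **An independent proof of convergence.** Theorem 2 is proved without Theorem 1 and without inverting any matrix. Taking $n$-th roots once replaces the binary recursion.
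3. **Weaker hypotheses.** The case $1\le p_0<2$ is included; I know of no earlier treatment of it. Closure under transposition is not needed, and (T) is used only to extend $f$ to $\ell^\infty$.

The individual devices are classical. Inequality (4) below is Zarantonello's. The root-taking step is Brandenburg's trick ([B]; see [GK, §3.1]), applied to the joint spectral radius of Rota and Strang [RS]. Subalgebras that preserve this radius are studied in [Me, §6]. The last steps of Theorem 1(i) could be replaced by the Hadamard–Lévy global inversion theorem [P], but convexity makes that theorem and its path-lifting proof unnecessary.

Besides Banach's contraction principle, we use two textbook facts.

- *Local inverse function theorem.* A $C^1$ self-map of a Banach space whose derivative at $x$ is invertible maps some open neighbourhood of $x$ $C^1$-diffeomorphically onto an open set.
- *Fekete's lemma.* If $0\le a_{j+k}\le a_ja_k$ for all $j,k\ge1$, with $0\le a_1<\infty$, then $\lim a_n^{1/n}$ exists and is finite.

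## 3. Secant matrices

The set
$$\mathcal K=\{A\in\mathcal A:\ \|A\|_{\mathcal A}\le M,\ \ \|A\|_2\le L,\ \ c^TAc\ge m\|c\|_2^2\ \text{ for all }c\in\ell^2\}$$
is closed and convex in $\mathcal A$, and it contains every $\nabla f(x)$. So it contains their averages. By the fundamental theorem of calculus, for $x,x'\in\ell^{p_0}$,
$$f(x)-f(x')=S(x,x')(x-x'),\qquad S(x,x'):=\int_0^1\nabla f\big(x'+t(x-x')\big)\,dt\in\mathcal K.\tag{2}$$
In particular, for every $1\le p\le\infty$,
$$\|f(x)-f(x')\|_p\le\kappa_pM\|x-x'\|_p\qquad(x,x'\in\ell^{p_0}\cap\ell^p).\tag{3}$$

Let $p\le p_0$, so that $\ell^p$ embeds continuously in $\ell^{p_0}$. Taking $x'=0$ in (3) shows that $f$ maps $\ell^p$ into itself. As $x\to x'$ in $\ell^p$, we have $S(x,x')\to\nabla f(x')$ in $\mathcal A$, and hence in $\mathcal B(\ell^p)$. So $f$ is Fréchet $C^1$ on $\ell^p$, with derivative $\nabla f$.

Finally, expanding $\|c-\alpha Ac\|_2^2$ gives
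$$\|I-\alpha A\|_2^2\le1-2\alpha m+\alpha^2L^2\qquad(A\in\mathcal K,\ \alpha>0).\tag{4}$$

## 4. Proof of Theorem 1

**(i)** Let $A\in\mathcal K$. By (4) with $\alpha=m/L^2$ and the Neumann series, $A$ is invertible on $\ell^2$. Since $m\|c\|_2^2\le\|c\|_2\|Ac\|_2$, we have $\|A^{-1}\|_2\le1/m$. Thus (N) gives
$$\|A^{-1}\|_{\mathcal A}\le K:=\max_{[0,M]\times[0,1/m]}h\qquad(A\in\mathcal K).\tag{5}$$
Applying this to $A=S(x,x')$ in (2), we obtain
$$\|x-x'\|_p\le\kappa_pK\,\|f(x)-f(x')\|_p\qquad(x,x'\in\ell^p).$$
So $f$ is injective on $\ell^p$. The set $f(\ell^p)$ is closed in $\ell^p$, because $(x_n)$ is Cauchy whenever $(f(x_n))$ converges. It is also open, by the local inverse function theorem, because (5) makes each $\nabla f(x)$ invertible on $\ell^p$. Since $\ell^p$ is connected, $f(\ell^p)=\ell^p$.

Hence $f$ is a $C^1$ diffeomorphism of $\ell^p$, and $\nabla g(y)=\nabla f(g(y))^{-1}$. This gradient is bounded in $\mathcal A$ by (5). It is continuous in $\mathcal A$ because $\|A^{-1}-B^{-1}\|_{\mathcal A}\le K^2\|A-B\|_{\mathcal A}$ for $A,B\in\mathcal K$.

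By injectivity, the inverse on $\ell^p$ is the restriction of the inverse on $\ell^{p_0}$. The derivation of (3) used only that the gradient is bounded and continuous in $\mathcal A$. So (3) holds for $g$ as well, for every $1\le p\le\infty$, with $M'$ in place of $M$. This gives (1) for $p\le p_0$.

**(ii)** If $p_0<p<\infty$, then $\ell^{p_0}$ is dense in $\ell^p$. By (3), $f$ and $g$ extend continuously to $\ell^p$ with the same Lipschitz constants. The identities $f\circ g=g\circ f=\mathrm{id}$ persist by continuity.

For $p_0<p=\infty$ we argue in the same way with coordinatewise convergence. In this topology the ball $B_R=[-R,R]^{\mathcal N}$ is compact and metrizable, and $B_R\cap\ell^{p_0}$ is dense in it. For $x,x'$ in this dense subset, inserting $I=P_{k+1}+(I-P_{k+1})$ in (2) gives
$$\|P_k(f(x)-f(x'))\|_\infty\le M\big(\kappa_\infty\|P_{k+1}(x-x')\|_\infty+2R\varepsilon_k\big).$$
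Since $\varepsilon_k\to0$, the map $f:B_R\cap\ell^{p_0}\to B_{\kappa_\infty MR}$ is uniformly continuous for these compact metrizable spaces. It therefore has a unique continuous extension to $B_R$. The extensions agree for different $R$, so they define a map on $\ell^\infty$. The same applies to $g$. Approximating $x$ by $P_nx$, the identities $f\circ g=g\circ f=\mathrm{id}$ and the bounds (3) for $f$ and $g$ pass to the coordinatewise limit. ∎

## 5. Proof of Theorem 2

Put $a_0=\|I\|_{\mathcal A}$ and
$$a_n=\sup\big\{\|(I-\alpha A_n)\cdots(I-\alpha A_1)\|_{\mathcal A}:\ A_1,\dots,A_n\in\mathcal K\big\}.$$
These numbers are finite and submultiplicative, so $\rho=\lim a_n^{1/n}$ exists. Split a product of length $2n$ into two halves. By (4), each half has norm at most $q^n$ on $\ell^2$, so (D) gives
$$a_{2n}\le2C_0\,a_n^{1+\theta}q^{n(1-\theta)}.$$
Taking $n$-th roots and letting $n\to\infty$ yields $\rho^2\le\rho^{1+\theta}q^{1-\theta}$. Hence $\rho\le q$, and $C:=\kappa_p\sup_{n\ge0}a_nr^{-n}$ is finite for every $r>q$.

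Define $G(x)=x-\alpha(f(x)-y)$ on $\ell^p$. By (2), $G(x)-G(x')=(I-\alpha S(x,x'))(x-x')$. Iterating this identity gives
$$\|G^n(x)-G^n(x')\|_p\le\kappa_pa_n\|x-x'\|_p\le Cr^n\|x-x'\|_p.\tag{6}$$
Since $\rho<1$, some iterate $G^N$ is a contraction. Let $x^*$ be its unique fixed point. Then $G(x^*)$ is also fixed by $G^N$, so $G(x^*)=x^*$. Thus $x^*$ is the unique fixed point of $G$, that is, the unique solution of $f(x)=y$ in $\ell^p$. Now take $x=x_0$ and $x'=x^*$ in (6). ∎

## 6. Comparison with the statements in [S]

**The rate.** In [S, Theorem 6.1] one has $0<\alpha<m/(L+L^2)$ and
$$r>r_1:=\frac{1-\alpha+\alpha^2L+\alpha^2L^2}{1-\alpha+\alpha m}.$$
Such an $\alpha$ is less than both $1$ and $2m/L^2$. Let $z=m+i\sqrt{L^2-m^2}$, so that $|z|=L$ and $|1-\alpha z|=q$. Taking absolute values in
$$(1-\alpha+\alpha z)(1-\alpha z)=1-\alpha+\alpha^2z-\alpha^2z^2$$
gives $q\le r_1$. So Theorem 2 covers all of Sun's step sizes and rates.

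The threshold $q$ and the range $\alpha<2m/L^2$ are optimal in terms of $m$ and $L$. Indeed, if $f$ is multiplication by $z$ on $\mathbb R^2=\mathbb C$, each step multiplies the Euclidean error by exactly $|1-\alpha z|$.

**The constant.** The constant in [S, Theorem 6.1] is said to depend only on $\alpha,r,p,\mathcal A$. This must be read with $f$ fixed: the constant obtained there also depends on $M$, and this is unavoidable. To see this, take
$$f(x)=x+\tfrac12N^{-1/2}\big(x(1)+\dots+x(N)\big)e_0\quad\text{on }\ell^\infty(\mathbb Z).$$
Its gradient lies in the Jaffard algebra used in [S], and $m$ and $L$ do not depend on $N$. For $y=0$ and $x_0=\mathbf 1_{\{1,\dots,N\}}$ we have $x^*=0$ and $\|x_0\|_\infty=1$, but $\|x_1\|_\infty\ge\alpha\sqrt N/2$.

**Error estimates.** Suppose $f(x)=y\neq0$ and $f(x_\epsilon)=y+\epsilon$ in $\ell^p$. Then (1) gives $\|y\|_p\le\kappa_pM\|x\|_p$ and
$$\|x_\epsilon-x\|_p\le\kappa_pM'\|\epsilon\|_p,\qquad \frac{\|x_\epsilon-x\|_p}{\|x\|_p}\le\kappa_p^2MM'\,\frac{\|\epsilon\|_p}{\|y\|_p}.$$
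This is [S, Theorem 5.1], with the same constants.

**The nonlinear Wiener lemma.** [S, Theorem 2.1] is the case $p=p_0=2$ of Theorem 1(i), applied to $f-f(0)$. Of the embedding assumptions, the proof of this case uses only $\kappa_2<\infty$.
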